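\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Haus}[1]{{\mathscr H}^{#1}}
\newcommand{\Cont}{{\mathscr C}}
\newcommand{\Per}{{\sf P}}
\newcommand{\K}{{\sf K}}
\newcommand{\Lin}{{\sf L}}
\newcommand{\Size}{{\sf S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\uno}{{\bf 1}}
\newcommand{\mean}[1]{\,-\hskip-1.08em\int_{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$BMO$-type functionals and topological singularities]{$BMO$-type functionals related to the topological singularities of maps}
\author{Claude}
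\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Bourgain, Brezis and Figalli recovered the perimeter of a set from its mean oscillation on disjoint cubes. We prove a formula of this kind for topological singularities of any codimension, for maps into any compact manifold. It yields a rectifiability criterion and a closure theorem with no assumption on the homotopy groups of the target, as well as a version for higher homotopy groups of the Bourgain--Brezis--Mironescu constancy theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open. When $\Omega$ is connected, an integer-valued function in $VMO$, $W^{1,1}$ or $W^{1/p,p}$ is constant. Bourgain, Brezis and Mironescu \cite{bbm} derived these three facts from a single condition on the mean oscillation over families of disjoint cubes. Ambrosio, Bourgain, Brezis and Figalli then showed that such families measure the perimeter: by \cite[(4.4)]{abbf}, every measurable $A\subset\R^n$ satisfies
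\begin{equation}\label{eq:abbf}
\lim_{\epsilon\to0}\ \epsilon^{n-1}\sup_{\mathcal F_\epsilon}\sum_{Q'\in\mathcal F_\epsilon}
\mean{Q'}\Bigl|\uno_A-\mean{Q'}\uno_A\Bigr|=\frac12\Per(A),
\end{equation}
where $\mathcal F_\epsilon$ runs over the families of disjoint $\epsilon$-cubes of arbitrary orientation. Subsequent work treats $SBV$ and $BV$ functions \cite{fms,ps,abd} and other test shapes \cite{ac}.

Each summand in \eqref{eq:abbf} is the probability that two random points of $Q'$ are sent to different components of $\{0,1\}$. Thus \eqref{eq:abbf} measures the singularities caused by $\pi_0$ of the target. For a map $u:\Omega\to N$, the group $\pi_{k-1}(N)$ causes singularities of codimension $k$, such as vortex lines and point defects. We ask whether these can be measured in the same way, and whether finiteness of the limit forces them to form a rectifiable set.

The usual descriptions of such singularities are linear. For $N=S^{k-1}$ one has the distributional Jacobian \cite{js,abo}, with a closure theorem for singular sets of finite size due to Ambrosio and Ghiraldin \cite{ag}. If $N$ is $(k-2)$-connected and $\pi_{k-1}(N)$ is abelian, one has the flat chains of Pakzad--Rivi\`ere \cite{pr} and Canevari--Orlandi \cite{co}. These assumptions exclude the line defects of biaxial nematics, where $\pi_1(N)$ is the quaternion group, and the Hopf singularities studied in \cite{hr}. For general targets, restriction to generic skeleta tells whether singularities are present \cite{w1,hl,bpv}. To our knowledge it has not led to a rectifiability criterion or a closure theorem. Since \eqref{eq:abbf} makes no use of distributions, it offers a way to obtain both.

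Throughout the paper $1\le k\le n$, $d:=n-k$, and $N\subset\R^m$ is a compact set admitting a continuous retraction $\Pi:U\to N$ from an open neighbourhood $U$. Compact manifolds and finite sets are examples. We work with \emph{admissible} maps, defined in Section~\ref{sec:adm}, which have a homotopy class on almost every $(k-1)$-dimensional polyhedron. For $k=1$ all measurable maps are admissible. For general $k$, all maps in $W^{s,p}(\Omega;N)$ with $0<s\le1$ and $sp\ge k-1$ are admissible.

A \emph{$k$-cell} is a compact convex polytope $R$ of dimension $k$. We call $R\subset\Omega$ \emph{trivial} if $u$ is null-homotopic on the relative boundary $\partial R$, and \emph{essential} if it is not. For an open cube $Q'\subset\Omega$, let $\sigma_{Q'}$ be the simplex spanned by $k+1$ independent uniform points of $Q'$, and set
\[
\Theta(u,Q'):=\Prob(\sigma_{Q'}\text{ is essential}),\qquad
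\K_\epsilon(u):=\epsilon^{d}\sup_{\mathcal F_\epsilon}\sum_{Q'\in\mathcal F_\epsilon}\Theta(u,Q'),
\]
where the cubes of $\mathcal F_\epsilon$ now lie in $\Omega$.

A countably $\Haus{d}$-rectifiable Borel set $S\subset\Omega$ with $\Haus{d}(S)<\infty$ is a \emph{singular set} of $u$ if, for every $k$-cell $R$ and almost every $x$ with $R+x\subset\Omega$,
\begin{equation}\label{eq:sing}
R+x\ \text{ is }\
\begin{cases}
\text{trivial}&\text{if }S\cap(R+x)=\emptyset,\\
\text{essential}&\text{if }S\cap(R+x)\text{ is a single point.}
\end{cases}
\end{equation}
The \emph{size} of $u$ is $\Size(u):=\Haus{d}(S)$ if such a set exists, and $\Size(u):=\infty$ otherwise. Here is our main result.

\begin{theorem}\label{thm:main}
There is a constant $c_{n,k}\in[2^{-k},\infty)$, independent of $N$ and $\Omega$, such that every admissible map $u:\Omega\to N$ satisfies
\begin{equation}\label{eq:main}
\lim_{\epsilon\to0}\K_\epsilon(u)=c_{n,k}\,\Size(u).
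\end{equation}
In particular, $u$ has a singular set if and only if $\liminf_\epsilon\K_\epsilon(u)<\infty$. This set is unique up to $\Haus{d}$-null sets.
\end{theorem}

For $k=1$ and $u=\uno_A$, the singular set is the reduced boundary of $A$, we have $c_{n,1}=1/2$, and \eqref{eq:main} becomes \eqref{eq:abbf}. The next result is the counterpart of the lower semicontinuity of the perimeter and of the Federer--Fleming closure theorem.

\begin{theorem}\label{thm:closure}
Let $u_h\to u$ in $L^1_{\rm loc}(\Omega;N)$, and suppose that the maps $u_h,u$ are uniformly admissible, as is the case when they are bounded in $W^{s,p}(\Omega)$ with $sp>k-1$. Then
\[
\Size(u)\le\liminf_{h\to\infty}\Size(u_h).
\]
\end{theorem}

We also bound the size by the ordinary mean oscillation. Write $u_{Q'}$ for the mean of $u$ on $Q'$, and let $Z_\epsilon(u)$ be the largest number of disjoint $\epsilon$-cubes $Q'\subset\Omega$ with $u_{Q'}\notin U$. For $N=S^{k-1}$ and $U=\R^k\setminus\{0\}$, these are the cubes on which $u$ has mean zero. Set also
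\[
[u]_k:=\limsup_{\epsilon\to0}\ \epsilon^{d}\sup_{\#\mathcal F_\epsilon\le\epsilon^{-d}}\ \sum_{Q'\in\mathcal F_\epsilon}\mean{Q'}|u-u_{Q'}|.
\]
For $k=1$ this is the isotropic form of the seminorm of \cite{bbm}.

\begin{theorem}\label{thm:bmo}
{\rm (i)} Every admissible map satisfies
\begin{equation}\label{eq:Z}
\Size(u)\le\liminf_{\epsilon\to0}\epsilon^{d}Z_\epsilon(u),
\end{equation}
and the constant $1$ in this inequality is optimal for all $n$ and $k$.

{\rm (ii)} There are $\delta_0,C>0$, depending only on $n$, $N$ and $U$, such that every measurable $u:\Omega\to N$ with $[u]_k<\delta_0$ is admissible and satisfies $\Size(u)\le C\,[u]_k$. In particular, if $[u]_k=0$ then almost every $k$-simplex in $\Omega$ is trivial.
\end{theorem}

The seminorm $[\,\cdot\,]_k$ vanishes on $VMO+W^{1,k}+W^{k/p,p}$, $p>k$. The last statement is therefore the constancy theorem with $\pi_{k-1}$ in place of $\pi_0$.

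Two features of \cite{abbf} are not recovered here. We obtain $c_{n,k}$ from a packing problem, and we know that it equals $2^{-k}$ only for $k=1$ and $k=n$ (see Remark~\ref{rem:constant}). We also make no claim about $\K_\epsilon$ when the number of cubes is constrained.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the other two theorems in Section~\ref{sec:variants}. The main task is to construct $S$ from a bound on $\K_\epsilon(u)$. A random triangulation first confines all obstructions to $O(\epsilon^{-d})$ balls of radius $O(\epsilon)$, so that almost every $k$-plane contains finitely many singular points. We then show that the translates of a fixed $k$-cube which are essential form a set of locally finite perimeter. This assertion needs no group structure, and it expresses the positions of the singular points as $BV$ functions of the plane. Finally, a blow-up shows that planes of different directions detect the same set.

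Deducing rectifiability from slices is an idea from the theory of chains and currents, due to White \cite{w2}, Jerrard--Soner \cite{js} and Ambrosio--Kirchheim \cite{ak}. Homotopy classes are defined by averaging, following Brezis and Nirenberg \cite{bn}.

\section{Notation and preliminary results}

Lebesgue measure on a Euclidean space is written $|\cdot|$, and in dimension zero it is the counting measure. The letter $C$ denotes constants that may depend on $n$, $N$ and $U$, and on further data where indicated. If $V$ is a $k$-dimensional subspace, we identify $\R^n$ with $V^\perp\times V$, write $x=(y,z)$, and set $R_\rho:=[-\rho/2,\rho/2]^k\subset V$ in a fixed orthonormal basis.

\subsection{Admissible maps and their homotopy classes}\label{sec:adm}

Let $C_0:=|B_{\sqrt n/2}|\ge1$, and fix $\delta>0$ such that $U$ contains the closed $(C_0+1)\delta$-neighbourhood of $N$. Linear interpolation shows that, for continuous $\R^m$-valued maps $w,w'$,
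\begin{equation}\label{eq:close}
\dist(w,N)\le\delta,\quad |w-w'|\le C_0\delta
\quad\Longrightarrow\quad \Pi\circ w\simeq\Pi\circ w',
\end{equation}
where $\simeq$ means homotopy in $N$.

For measurable $u:\Omega\to N$, let $u_r(x)$ be the mean of $u$ on $B_r(x)$, and define the open set
\[
E_r(u):=\Bigl\{x:\ \mean{B_s(x)}|u-u_s(x)|>\delta\ \text{ for some $s\le r$ with }\overline{B_s(x)}\subset\Omega\Bigr\}.
\]
We measure it with the Hausdorff content
\[
\Cont(E):=\inf\Bigl\{\sum_i s_i^{d+1}:\ E\subset\bigcup_iB_{s_i}(x_i)\Bigr\}.
\]
The map $u$ is \emph{admissible} if $\Cont(E_r(u)\cap K)\to0$ as $r\to0$ for every compact $K\subset\Omega$. A family is \emph{uniformly admissible} if, for each $K$, this convergence is uniform over the family. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:examples}
If $k=1$, every measurable map is admissible. For any $k$, and for $0<s\le1\le p<\infty$, maps in $W^{s,p}(\Omega;N)$ are admissible if $sp\ge k-1$, and bounded families of such maps are uniformly admissible if $sp>k-1$.
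\end{lemma}

A compact set $K\subset\Omega$ is \emph{regular} if it misses $E_r(u)$ for some $r<\dist(K,\partial\Omega)$. In that case $\dist(u_s,N)\le\delta$ on $K$ for $0<s\le r$, and the maps
\[
v_s:=\Pi\circ u_s:K\to N
\]
are continuous and mutually homotopic. Homotopical statements about $u$ on $K$ always refer to these maps, and the words trivial and essential are applied only to cells with regular boundary. The homotopy extension property will be used without comment. Since uniformly close maps into $N$ are homotopic, being essential is a Borel condition on the vertices of a simplex, and on the translation parameter of a cell.

Let $K$ be a finite union of $(k-1)$-cells. For $s\le1$ its $s$-neighbourhood has measure at most $C_Ks^{d+1}$, whence
\begin{equation}\label{eq:screen}
\bigl|\{x:\ (K+x)\cap E\ne\emptyset\}\bigr|\le C_K\,\Cont(E)\qquad\text{if }\Cont(E)<1.
\end{equation}
So, for admissible $u$, almost every translate of $K$ lying in $\Omega$ is regular. By Fubini's theorem $\partial\sigma_{Q'}$ is almost surely regular, and $\Theta(u,Q')$ is well defined. For a $k$-cell $R$ we put
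\[
G_R(u):=\{x:\ R+x\subset\Omega\text{ and $R+x$ is essential}\}.
\]

\subsection{Rectifiable sets and random simplices}

Let $S$ be a countably $\Haus{d}$-rectifiable Borel set of finite measure, with approximate tangent planes $T_p$. Denote by $[T,V]$ the Jacobian of the orthogonal projection of a $d$-plane $T$ to $V^\perp$. It is positive exactly when $T$ and $V$ are transversal. The area formula gives
\begin{equation}\label{eq:area}
\int_{V^\perp}\#\bigl(S\cap(y+V)\bigr)\,dy=\int_S[T_p,V]\,d\Haus{d}(p)
\end{equation}
and, for a $k$-cell $R$ parallel to $V$ and a Borel function $\phi\ge0$,
\begin{equation}\label{eq:translate}
\int\phi(x)\,\#\bigl(S\cap(R+x)\bigr)\,dx
=\int_S[T_p,V]\int_R\phi(p-q)\,d\Haus{k}(q)\,d\Haus{d}(p).
\end{equation}
We use three other standard facts, for which see \cite{afp,eg}.
\begin{itemize}
\item[(F1)] For every $\eta>0$ there are disjoint compact sets $K_1,\dots,K_l\subset S$ with $\Haus{d}(S\setminus\bigcup_iK_i)<\eta$, such that each $K_i$ lies in the graph $\Gamma_i$ of an $\eta$-Lipschitz map $L_i\to L_i^\perp$, where $L_i$ is a $d$-plane. The projection $A_i$ of $K_i$ to $L_i$ satisfies $|A_i|\le\Haus{d}(K_i)\le(1+\eta^2)^{d/2}|A_i|$.
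\item[(F2)] If a finite Borel measure $\nu$ vanishes on a Borel set $B$, then $\nu(B_r(p))=o(r^d)$ for $\Haus{d}$-a.e. $p\in B$.
\item[(F3)] Up to a null set, the domain of a $BV_{\rm loc}$ function is a countable union of compact sets on each of which the function agrees with a $C^1$ function.
\end{itemize}

Consider a simplex spanned by $l+1\le n+1$ independent uniform points of an $\epsilon$-cube. Fixing the differences of the vertices and integrating over translations, we find
\begin{equation}\label{eq:ball}
\Prob\bigl(\text{the simplex meets }B_s(x)\bigr)\le C\,(s/\epsilon)^{n-l}.
\end{equation}
For $l=k$ we need a more precise statement.

\begin{lemma}\label{lem:kernel}
Let $Q=(0,1)^n$. There is a continuous function $\kappa(p,T)\ge0$ of a point $p\in\R^n$ and a $d$-plane $T$, vanishing for $p\notin Q$, such that
\[
\Exp\,\#(\sigma_Q\cap S)=\int_S\kappa(p,T_p)\,d\Haus{d}(p)
\]
for all $S$ as above.
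\end{lemma}

\begin{proof}
Write the vertices as $x+w_i$ with $w_0=0$, and apply \eqref{eq:translate} with $\phi(x)=\prod_i\uno_Q(x+w_i)$. This gives the formula with
\[
\kappa(p,T)=\int_{(\R^n)^k}\int_\Lambda|\vec T\wedge w_1\wedge\dots\wedge w_k|\,
\prod_{i=0}^k\uno_Q\Bigl(p+w_i-\sum_jt_jw_j\Bigr)\,dt\,dw,
\]
where $\Lambda=\{t\in(0,1)^k:\sum_jt_j<1\}$ and $\vec T$ is a unit $d$-vector spanning $T$. The integrand vanishes unless $p\in Q$ and all $|w_i|\le\sqrt n$. For fixed $p$ and almost every $(t,w)$, no argument of $\uno_Q$ lies on $\partial Q$. Continuity follows by dominated convergence.
\end{proof}

Transporting $\kappa$ to an $\epsilon$-cube $Q'$ by a similarity, we obtain a function $\kappa_{Q'}$ with
\begin{equation}\label{eq:crofton}
\epsilon^d\,\Exp\,\#(\sigma_{Q'}\cap S)=\int_S\kappa_{Q'}(p,T_p)\,d\Haus{d}\le C\,\Haus{d}(S\cap Q').
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

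The proof has three steps. We first define $c_{n,k}$ and prove the upper bound. We then prove the lower bound, first when $\Size(u)=\infty$ and then when $\Size(u)<\infty$. If $S$ is a singular set of $u$, then \eqref{eq:sing} and Fubini's theorem give
\begin{equation}\label{eq:sandwich}
\Prob\bigl(\#(\sigma_{Q'}\cap S)=1\bigr)\le\Theta(u,Q')\le\Exp\,\#(\sigma_{Q'}\cap S).
\end{equation}
The first and third steps use only these inequalities, so they apply to any singular set of $u$.

\subsection{Upper bound}\label{sec:upper}

For a rectifiable set $B$ let
\[
\Lin_\epsilon(B):=\sup_{\mathcal F_\epsilon}\int_B\sum_{Q'\in\mathcal F_\epsilon}\kappa_{Q'}(p,T_p)\,d\Haus{d},
\]
with cubes anywhere in $\R^n$. This set function is subadditive, invariant under isometries and bounded by $C\Haus{d}$. It scales as $\Lin_\epsilon(\epsilon B)=\epsilon^d\Lin_1(B)$. By \eqref{eq:crofton} and \eqref{eq:sandwich},
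\begin{equation}\label{eq:rough}
\K_\epsilon(u)\le\Lin_\epsilon(S)\le C\,\Haus{d}(S)\qquad\text{for all }\epsilon>0.
\end{equation}

Put $a(t):=\Lin_1([0,t]^d\times\{0\})$. Since $a(t)\le\lceil t/s\rceil^da(s)$, the limit
\[
c_{n,k}:=\lim_{t\to\infty}t^{-d}a(t)
\]
exists and is finite. The convex hull of $k+1$ independent points of $\R^k$ with an even density contains the origin with probability $2^{-k}$ \cite{wendel}. Testing with the cubes $(j+(0,1)^d)\times(-\frac12,\frac12)^k$, $j\in\Z^d$, we get $c_{n,k}\ge2^{-k}$.

Fix $t\ge1$ and $\gamma>0$. The functions $\sum_{Q'\in\mathcal F_1}\kappa_{Q'}$ are uniformly bounded and uniformly equicontinuous, because at most one term is nonzero at any point. Hence there is $\eta\in(0,\gamma)$ such that the graph over $[0,t]^d$ of any $\eta$-Lipschitz map has $\Lin_1\le a(t)+\gamma t^d$.

Apply (F1) with this $\eta$, and cover $A_i$ by the cubes which meet it in a grid of side $t\epsilon$ on $L_i$. As $A_i$ is compact, their total measure tends to $|A_i|$ when $\epsilon\to0$. Subadditivity and scaling yield
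\[
\limsup_{\epsilon\to0}\Lin_\epsilon(S)\le\bigl(t^{-d}a(t)+\gamma\bigr)\sum_i|A_i|+C\eta.
\]
Letting $\gamma\to0$ and $t\to\infty$, we obtain $\limsup_\epsilon\K_\epsilon(u)\le c_{n,k}\Haus{d}(S)$.

\subsection{Lower bound: the case of infinite size}\label{sec:structure}

We argue by contraposition. We assume
\[
M:=1+\liminf_{\epsilon\to0}\K_\epsilon(u)<\infty
\]
and construct a singular set. The first lemma confines the obstructions to a controlled number of small balls.

\begin{lemma}\label{lem:balls}
There are numbers $\lambda_j\to0$, finite sets $F_j\subset\R^n$ with $\#F_j\le CM\lambda_j^{-d}$, and a class of regular compact sets, called \emph{tame}, with the following properties.
\begin{itemize}
\item[(a)] Finite unions of tame sets are tame. If $K$ is a finite union of $(k-1)$-cells, then $K+x$ is tame for almost every $x$ with $K+x\subset\Omega$.
\item[(b)] Let $Y$ be a compact polyhedron of dimension at most $k$, let $Y_0$ be a subpolyhedron of dimension at most $k-1$, and let $\Phi:Y\to\Omega$ be continuous with $\Phi(Y_0)$ tame. If $\dist(\Phi(Y),F_j)>\lambda_j$ for infinitely many $j$, then $u\circ\Phi|_{Y_0}$ extends to a continuous map $Y\to N$.
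\end{itemize}
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by compact sets $\Omega_j$, each contained in the interior of the next. Choose $r_j<\dist(\Omega_{j+1},\partial\Omega)$ with $r_j\to0$, and balls $B_{s_i}(x_i)$, depending on $j$, such that
\[
E_{r_j}(u)\cap\Omega_{j+1}\subset\bigcup_iB_{s_i}(x_i),\qquad\sum_is_i^{d+1}<2^{-j}.
\]
Next choose $\epsilon=\epsilon_j<1/j$ with $\K_\epsilon(u)\le M$, and put $\lambda_j:=4\sqrt n\,\epsilon$. We take $\epsilon$ so small that $\Omega_{j+1}$ contains the $\lambda_j$-neighbourhood of $\Omega_j$, and
\begin{equation}\label{eq:modulus}
|u_{r_j}(x)-u_{r_j}(x')|\le\delta\qquad\text{for }x,x'\in\Omega_{j+1},\ |x-x'|\le\lambda_j.
\end{equation}

\emph{A random triangulation.} Let $h:=\epsilon/3$. Consider the standard triangulation of $\R^n$ with vertex set $h\Z^n$, which divides each grid cube into $n!$ simplices. Let $\mathcal T$ be the finite complex formed by the $n$-simplices meeting $\Omega_j$ and their faces. For each vertex $b$ choose $\Psi(b)$ uniformly in $b+(0,h)^n$, independently, and extend $\Psi$ affinely to each simplex. Then $|\Psi(x)-x|\le\sqrt n\,h$. We do not need $\Psi$ to be injective. Almost surely the images of the $k$-simplices are nondegenerate and have regular boundary.

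For every $\tau\in\mathcal T$ select a vertex $b_\tau$. The $\epsilon$-cube $Q_\tau:=b_\tau+(-h,2h)^n$ lies in $\Omega_{j+1}$. The joint law of the vertices of $\Psi(\tau)$ is at most $C$ times the law of independent uniform points of $Q_\tau$. Let
\[
F_j:=\{b_\tau:\ \dim\tau=k,\ \Psi(\tau)\text{ is essential}\}.
\]
The cubes $Q_\tau$ split into at most $C$ disjoint families, so
\[
\Exp\,\#F_j\le C\sum_{\dim\tau=k}\Theta(u,Q_\tau)\le CM\epsilon^{-d}.
\]
Call a $(k-1)$-simplex $\tau\in\mathcal T$ \emph{exceptional} if $\Psi(\tau)$ meets a ball $B_{s_i}(x_i)$ with $s_i\le\epsilon$. By \eqref{eq:ball}, the expected number of exceptional simplices is at most $C\sum_i(s_i/\epsilon)^{d+1}$, since each such ball is within reach of at most $C$ simplices.

By Markov's inequality we can fix $\Psi$ so that the almost sure properties hold and both counts are at most three times the bounds on their expectations. Then $\#F_j\le CM\lambda_j^{-d}$, and the set
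\[
E'_j:=\bigcup_{s_i>\epsilon}B_{s_i+\lambda_j}(x_i)\ \cup\bigcup_{\tau\text{ exceptional}}B_{\lambda_j}(b_\tau)
\]
satisfies $\Cont(E'_j)\le C2^{-j}$. We call a regular compact set tame if it misses $E'_j$ for all large $j$. Property (a) follows from \eqref{eq:screen} and the Borel--Cantelli lemma.

\emph{The extension.} To prove (b), take $j$ so large that $\Phi(Y)\subset\Omega_j$ and $\Phi(Y_0)$ misses $E'_j\cup E_{r_j}(u)$, and such that $\dist(\Phi(Y),F_j)>\lambda_j$. Let $\Phi'$ be a simplicial approximation of $\Phi$, defined on a subdivision of $(Y,Y_0)$. Thus $\Phi'(q)$ lies in the smallest simplex of $\mathcal T$ containing $\Phi(q)$.

The set $\Phi'(Y)$ lies in the union $\mathcal T'$ of the $k$-faces of the $n$-simplices meeting $\Phi(Y)$, and $\Phi'(Y_0)$ lies in the $(k-1)$-skeleton of $\mathcal T'$. Each of these $k$-faces has trivial image under $\Psi$, by the choice of $j$. For small $s\le r_j$, the map $v_s\circ\Psi$ therefore extends from the $(k-1)$-skeleton to all of $\mathcal T'$. Consequently $v_s\circ\Psi\circ\Phi'|_{Y_0}$ extends to $Y$.

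Let $\tau$ be a $(k-1)$-simplex of $\mathcal T'$ meeting $\Phi'(Y_0)$. Some point of $\Phi(Y_0)$ is within $3\sqrt n\,h<\lambda_j$ of $b_\tau$ and of every point of $\Psi(\tau)$. This point is not in $E'_j$, so $\Psi(\tau)$ meets none of the balls $B_{s_i}(x_i)$, and hence misses $E_{r_j}(u)$. Using also \eqref{eq:modulus} and \eqref{eq:close}, we find on $Y_0$
\[
v_s\circ\Psi\circ\Phi'\ \simeq\ v_{r_j}\circ\Psi\circ\Phi'\ \simeq\ v_{r_j}\circ\Phi.
\]
The last map represents $u\circ\Phi|_{Y_0}$, and (b) follows.
\end{proof}

Passing to a subsequence, we may assume that the measures $\lambda_j^d\sum_{p\in F_j}\delta_p$ converge weakly$^*$ on $\R^n$ to a measure $\mu$ of mass at most $CM$. This measure controls how often a homotopy changes the type of a cell.

\begin{lemma}\label{lem:homotopy}
Let $R,R'$ be $k$-cells. Let $X\subset\R^n$ be the image of a homotopy between the identity of $\partial R$ and a homeomorphism $\partial R\to\partial R'$, and suppose that $X$ can be covered by $\alpha s^{-k}$ balls of radius $s$ for all small $s$. If $D$ is compact and $D+(X\cup R\cup R')\subset\Omega$, then
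\[
\bigl|D\cap\bigl(G_R(u)\,\triangle\,G_{R'}(u)\bigr)\bigr|\le C\alpha\,\mu(D+X).
\]
\end{lemma}

\begin{proof}
Suppose that $x\in D$, that $(\partial R\cup\partial R')+x$ is tame, and that exactly one of $R+x$ and $R'+x$ is essential. Apply Lemma~\ref{lem:balls}(b) with $Y=\partial R\times[0,1]$ and $Y_0=\partial R\times\{0,1\}$. It shows that $\dist(X+x,F_j)\le\lambda_j$ for all large $j$. For a given $j$, the points $x\in D$ satisfying this inequality form a set of measure at most
\[
C\alpha\lambda_j^d\,\#\{p\in F_j:\ \dist(p,D+X)\le\lambda_j\}.
\]
We conclude by Fatou's lemma and the compactness of $D+X$.
\end{proof}

We now fix a $k$-dimensional subspace $V$ and study the planes parallel to it. Below, $\rho$ ranges over $\{1,\frac12,\frac13,\dots\}$.

\begin{lemma}\label{lem:slices}
For almost every $y\in V^\perp$ there are finite sets $\Sigma(y)\subset F(y)\subset\Omega\cap(y+V)$ with the following property. If a $k$-cell $R\subset\Omega\cap(y+V)$ has tame boundary disjoint from $F(y)$, then $R$ is trivial when it misses $\Sigma(y)$, and essential when it contains exactly one point of $\Sigma(y)$. Moreover $\#F(y)\le\beta(y)$ for a function $\beta$ with $\int\beta\le CM$.
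\end{lemma}

\begin{proof}
Let $\beta_j(y)$ be the number of points of $F_j$ within distance $\lambda_j$ of $y+V$. Then $\int\beta_j\le CM$, and by Fatou's lemma the same holds for $\beta:=\liminf_j\beta_j$.

Fix $y$ such that $\beta(y)<\infty$ and, for every $\rho$, almost every translate of $R_\rho$ in $\Omega\cap(y+V)$ has tame boundary. Almost every $y$ has these properties. Along a subsequence $\beta_j(y)=\beta(y)$, and the points counted by $\beta_j(y)$ converge in $\R^n\cup\{\infty\}$. Let $F(y)$ be the set of their limits that lie in $\Omega$.

Let $R$ be as in the statement. Let $R^1,\dots,R^l$ be disjoint $k$-cubes in its relative interior, with tame boundaries, whose relative interiors cover $R\cap F(y)$. Removing these interiors from $R$ leaves a compact polyhedron $Y$ disjoint from $F(y)$. Along our subsequence $\dist(Y,F_j)>\lambda_j$ eventually. So $u$ extends from $\partial R\cup\bigcup_i\partial R^i$ to $Y$, by Lemma~\ref{lem:balls}(b). This has two consequences.
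\begin{itemize}
\item[(1)] If all the $R^i$ are trivial, then $R$ is trivial.
\item[(2)] If exactly one $R^i$ is essential, then $R$ is essential.
\end{itemize}
For (2), fill in the trivial cubes. The region between the two remaining boundaries is homeomorphic to $S^{k-1}\times[0,1]$, so one boundary map is null-homotopic if and only if the other is.

Given $p\in F(y)$, consider the $k$-cubes in $\Omega\cap(y+V)$ with tame boundary that have $p$ in their relative interior and contain no other point of $F(y)$. Any two of them contain a third in their interiors. By (1) and (2), they are all trivial or all essential. Let $\Sigma(y)$ be the set of those $p$ for which they are essential. The lemma follows from (1) and (2), with one small cube around each point of $R\cap F(y)$.
\end{proof}

\begin{lemma}\label{lem:graphs}
There is a set $S_V\subset\Omega$, a countable union of compact subsets of $C^1$ graphs over $V^\perp$, such that $S_V\cap(y+V)=\Sigma(y)$ for almost every $y$.
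\end{lemma}

\begin{proof}
We may assume $d\ge1$. Write $G_\rho:=G_{R_\rho}(u)$, a subset of the open set $\Omega^\rho:=\{x:R_\rho+x\subset\Omega\}$. Apply Lemma~\ref{lem:homotopy} to the translation from $R_\rho$ to $R_\rho+\xi$, for which $\alpha=C\rho^{k-1}|\xi|$. For compact $D\subset\Omega^\rho$ and small $\xi\in\R^n$ we obtain
\begin{equation}\label{eq:BV}
\int_D|\uno_{G_\rho}(x+\xi)-\uno_{G_\rho}(x)|\,dx\le CM\rho^{k-1}|\xi|.
\end{equation}
For balls $B'\subset V^\perp$ and $B''\subset V$ with rational centres and radii, and with $B'\times B''\Subset\Omega^\rho$, define
\[
g(y):=\rho^{-k}\int_{B''}z\,\uno_{G_\rho}(y,z)\,dz,\qquad y\in B'.
\]
This is a countable family of maps, and by \eqref{eq:BV} each of them belongs to $BV(B';V)$.

Let $y$ be as in the proof of Lemma~\ref{lem:slices}, and let $p=(y,z_0)\in\Sigma(y)$. Take $\rho$ so small that $B_{10n\rho}(p)$ lies in $\Omega$ and contains no other point of $F(y)$. Choose $B'\ni y$ of radius at most $\rho$, and $B''$ with $z_0+R_\rho\subset B''\subset B_{2n\rho}(z_0)$. By Lemma~\ref{lem:slices}, for almost every $z\in B''$ we have $(y,z)\in G_\rho$ if and only if $z\in z_0+R_\rho$. Hence $g(y)=z_0$. So the graphs of the maps $g$ cover the sets $\Sigma(y)$.

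For the same $y$, a point $p\in\Omega\cap(y+V)$ lies in $\Sigma(y)$ if and only if $\int_{R_\rho}\uno_{G_\rho}(p+z)\,dz=\rho^k$ for all small $\rho$. Hence $\{y:(y,g(y))\in\Sigma(y)\}$ is measurable for each $g$. By (F3) this set is, up to a null set, a countable union of compact sets on each of which $g$ agrees with a $C^1$ map. We take for $S_V$ the union of the corresponding pieces of graph.
\end{proof}

By the last two lemmas and Fubini's theorem, $S_V$ satisfies \eqref{eq:sing} for all cells parallel to $V$. The measure
\[
\nu_V(B):=\int_{V^\perp}\#\bigl(B\cap S_V\cap(y+V)\bigr)\,dy
\]
is concentrated on $S_V$ and has mass at most $CM$. It remains to compare different directions, which is needed only when $d\ge1$.

\begin{lemma}\label{lem:directions}
Let $V,W$ be $k$-dimensional subspaces. Then $\Haus{d}$-almost every $p\in S_V$ whose tangent plane is transversal to $W$ belongs to $S_W$.
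\end{lemma}

\begin{proof}
Let $K\subset S_V$ be a compact subset of a $C^1$ graph $\Gamma$ over $V^\perp$. For $\Haus{d}$-a.e. $p\in K$, the projection of $K$ to $V^\perp$ has density one at the projection of $p$, and (F2) gives
\begin{equation}\label{eq:small}
(\mu+\nu_V)\bigl(B_r(p)\setminus K\bigr)=o(r^d).
\end{equation}
Fix such a point, and assume that the tangent plane $L$ of $\Gamma$ at $p$ is transversal to $W$. In this proof the constants may depend on $L$, $V$ and $W$.

Let $P:V\to W$ be the projection along $L$, which is an isomorphism. Set $R:=R_1\subset V$, $R':=P(R)$ and
\[
X:=\{(1-t)q+tPq:\ q\in\partial R,\ 0\le t\le1\}.
\]
Since $Pq-q\in L$, the compact set $X$ misses $L$. Choose a closed ball $D$ about the origin so small that $D+X$ misses $L$ and that $R+x$ meets $L$ at a relatively interior point for all $x\in D$. We say that a property holds for \emph{most} $x\in D$ if it fails on a set whose measure tends to zero with $r$.

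For small $r$ the cell $p+r(R+x)$ meets $\Gamma$ exactly once. By the density assumption, the intersection point lies in $K$ for most $x$. By \eqref{eq:small} for $\nu_V$, the cell misses $S_V\setminus K$ for most $x$. Hence $p+r(R+x)$ is essential for most $x$.

For small $r$ the set $p+r(D+X)$ misses $\Gamma$, so its $\mu$-measure is $o(r^d)$. Apply Lemma~\ref{lem:homotopy} to $rR$, $rR'$ and $p+rD$, with $\alpha=Cr^k$. The resulting bound is $o(r^n)$, so $p+r(R'+x)$ is also essential for most $x$.

These cells are parallel to $W$, so for most $x$ they meet $S_W$. It follows that $\liminf_{r\to0}r^{-d}\nu_W(B_{Cr}(p))>0$. By (F2), the points outside $S_W$ with this property form an $\Haus{d}$-null set.
\end{proof}

We can now define $S$ as the union of the sets $S_V$ over the coordinate $k$-planes $V$. Let $W$ be any $k$-dimensional subspace. Every $d$-plane is transversal to some coordinate $k$-plane, so Lemma~\ref{lem:directions}, with the roles of $V$ and $W$ exchanged, gives $\Haus{d}(S_W\setminus S)=0$. The lemma also gives $[T_p,W]=0$ for $\Haus{d}$-a.e. $p\in S\setminus S_W$. By \eqref{eq:area}, applied to each compact piece,
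\[
S\cap(y+W)=S_W\cap(y+W)\qquad\text{for almost every }y\in W^\perp.
\]
Thus $S$ satisfies \eqref{eq:sing} for all cells. Finally $\sum_V[T,V]\ge\sum_V[T,V]^2=1$, the sums being over the coordinate planes, and so
\[
\Haus{d}(S)\le\sum_V\int_S[T_p,V]\,d\Haus{d}=\sum_V\nu_V(\Omega)\le CM.
\]
Hence $S$ is a singular set of $u$. We have proved that $\Size(u)=\infty$ implies $\K_\epsilon(u)\to\infty$.

\subsection{Lower bound: the case of finite size}\label{sec:lower}

Let $S$ be a singular set. We copy a nearly optimal packing for a plane along the flat pieces of $S$.

Fix $t\ge1$ and $\gamma>0$, and let $L:=\R^d\times\{0\}$. By the definition of $a(t)$ there is a finite family $\mathcal F$ of disjoint unit cubes, all meeting $[0,t]^d\times\{0\}$, with
\[
\sum_{Q'\in\mathcal F}\Prob(\sigma_{Q'}\cap L\ne\emptyset)\ge a(t)-\gamma.
\]
Almost every simplex that meets $L$ does so transversally, at a relatively interior point $(b,0)$. Its affine hull is then $\{(b+Bz,z):z\in\R^k\}$ for some matrix $B$. Let $g:\R^d\to\R^k$ be $\eta$-Lipschitz with $g(0)=0$. If $\eta|B|\le1/2$, the equation $z=g(b+Bz)$ has a unique solution, and this solution satisfies $|z|\le2\eta|b|$. So for small $\eta$ the simplex meets the graph of every such $g$ exactly once. We may therefore choose $\eta\in(0,\gamma)$ such that, for all these $g$,
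\begin{equation}\label{eq:block}
\sum_{Q'\in\mathcal F}\Prob\bigl(\#(\sigma_{Q'}\cap{\rm graph}\,g)=1\bigr)\ge a(t)-2\gamma.
\end{equation}

Apply (F1) with this $\eta$, and divide $L_i$ into a grid of side $(t+2\sqrt n)\epsilon$. Above each grid cube meeting $A_i$ place a translate of $\epsilon\mathcal F$, written in coordinates adapted to $L_i$, so that it projects into the grid cube and its origin lies on $\Gamma_i$. All the cubes so obtained lie in the $Ct\epsilon$-neighbourhood $K_i^\epsilon$ of $K_i$. For small $\epsilon$ they are contained in $\Omega$ and are pairwise disjoint, also for different $i$. By \eqref{eq:sandwich} and \eqref{eq:crofton}, each of them satisfies
\[
\Theta(u,Q')\ge\Prob\bigl(\#(\sigma_{Q'}\cap\Gamma_i)=1\bigr)-C\epsilon^{-d}\Haus{d}\bigl((S\,\triangle\,\Gamma_i)\cap Q'\bigr).
\]
For $2\gamma<a(t)$, summing and using \eqref{eq:block} gives
\[
\K_\epsilon(u)\ge\frac{a(t)-2\gamma}{(t+2\sqrt n)^d}\sum_i|A_i|-C\sum_i\Haus{d}\bigl((S\,\triangle\,\Gamma_i)\cap K_i^\epsilon\bigr).
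\]
The last sum tends to zero, because $K_i^\epsilon$ decreases to $K_i\subset S\cap\Gamma_i$. Letting $\epsilon\to0$, then $\gamma\to0$ and then $t\to\infty$, we get $\liminf_\epsilon\K_\epsilon(u)\ge c_{n,k}\Haus{d}(S)$. This proves \eqref{eq:main}.

Applied in an open subset $\Omega'\subset\Omega$, formula \eqref{eq:main} shows that $u$ determines $\Haus{d}(S\cap\Omega')$. Thus $u$ determines the restriction of $\Haus{d}$ to $S$, and $S$ is unique up to null sets. \hfill$\square$

\begin{remark}\label{rem:constant}
The equality $c_{n,k}=2^{-k}$ would follow from
\[
\Prob(\sigma_Q\cap L\ne\emptyset)\le2^{-k}\,\Haus{d}(L\cap Q)\qquad\text{for all affine $d$-planes }L,
\]
since this gives $a(t)\le2^{-k}(t+2\sqrt n)^d$. For $k=1$ the inequality is a case of Hadwiger's inequality $4|E|(1-|E|)\le\Per(E,Q)$, see \cite[Appendix]{abbf}. For $k=n$ it is a theorem of Wagner and Welzl \cite{ww}. We do not know whether it holds for $1<k<n$.
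\end{remark}

\section{Variants and consequences}\label{sec:variants}

\subsection{The closure theorem}

We use a variant of \eqref{eq:main} in which a single $k$-cube is translated. If $S$ is a singular set of $u$ and $V$ is a $k$-dimensional subspace, then
\begin{equation}\label{eq:sup}
\sup_\rho\ \rho^{-k}|G_{R_\rho}(u)|=\int_S[T_p,V]\,d\Haus{d}.
\end{equation}
Indeed, the inequality $\le$ follows from \eqref{eq:sing} and \eqref{eq:translate}. Conversely, for almost every $y$ the slice $S\cap(y+V)$ is finite, and for small $\rho=1/i$ the slice of $G_{R_\rho}(u)$ has measure $\rho^k\#(S\cap(y+V))$. Fatou's lemma and \eqref{eq:area} give the inequality $\ge$.

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $R$ be a $k$-cell and let $D$ be compact with $D+R\subset\Omega$. For a fixed small $r$, the averages $(u_h)_r$ converge to $u_r$ uniformly on $D+R$. By \eqref{eq:close}, for large $h$ the maps $u_h$ and $u$ are homotopic on $\partial R+x$, $x\in D$, unless this set meets $E_r(u_h)\cup E_r(u)$. By \eqref{eq:screen} and uniform admissibility we deduce that
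\begin{equation}\label{eq:conv}
\bigl|D\cap\bigl(G_R(u_h)\,\triangle\,G_R(u)\bigr)\bigr|\to0.
\end{equation}
By Fubini's theorem and dominated convergence, $\Theta(u_h,Q')\to\Theta(u,Q')$ for every cube $Q'\subset\Omega$.

We may assume that the sizes $\Size(u_h)$ are finite and converge to some $\ell<\infty$. Then \eqref{eq:rough} gives $\K_\epsilon(u)\le\liminf_h\K_\epsilon(u_h)\le C\ell$ for all $\epsilon$. So $u$ has a singular set $S$, by Theorem~\ref{thm:main}. If $S_h$ is the singular set of $u_h$, then \eqref{eq:sup} and \eqref{eq:conv} give
\[
\int_S[T_p,V]\,d\Haus{d}\le\liminf_{h\to\infty}\int_{S_h}[T_p,V]\,d\Haus{d}\qquad\text{for every }V.
\]
The average of $[T,V]$ over $V$ is a positive constant independent of $T$. Averaging and using Fatou's lemma, we obtain $\Haus{d}(S)\le\ell$.
\end{proof}

As an application we obtain minimizers for a Mumford--Shah functional in codimension $k$, in the spirit of \cite{ag}, with an arbitrary target.

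\begin{corollary}
Let $\Omega$ be bounded, $\Omega'\Subset\Omega$, $k\ge2$ and $p>k-1$. Let $g\in W^{1,p}(\Omega;N)$ have finite size. Then
\[
\int_\Omega|\nabla u|^p+\Size(u)
\]
attains its minimum among the maps $u\in W^{1,p}(\Omega;N)$ equal to $g$ outside $\Omega'$.
\end{corollary}

\begin{proof}
A minimizing sequence has a subsequence converging weakly in $W^{1,p}$ and almost everywhere. The limit is a competitor, and Theorem~\ref{thm:closure} applies.
\end{proof}

\subsection{Size and mean oscillation}

The proof of \eqref{eq:Z} adapts the sliding of cubes used in \cite[Section~3.2]{abbf}, with a homotopy obstruction in place of the intermediate value theorem. It rests on the following observation.
\begin{itemize}
\item[$(*)$] Let $R$ be an essential cell. For all small $s$ and every prescribed orientation, some $s$-cube $Q'$ centred on $R$ has $u_{Q'}\notin U$.
\end{itemize}
To see this, let $w(x)$ be the mean of $u$ on the cube centred at $x$, and let $r=\sqrt n\,s/2$. For small $s$ we have $|w-u_r|\le C_0\delta$ on $\partial R$, so by \eqref{eq:close} the map $\Pi\circ w$ represents $u$ there. If $w(R)\subset U$, then $\Pi\circ w$ extends to $R$, and $R$ is trivial.

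\begin{proof}[Proof of Theorem \ref{thm:bmo}{\rm (i)}]
Assume that $s_j^dZ_{s_j}(u)$ is bounded for some $s_j\to0$. For each $j$ take a maximal family of disjoint $s_j$-cubes in $\Omega$ with mean outside $U$, and let $X_j$ be the set of their centres. By $(*)$, an essential simplex lies within $\sqrt n\,s_j$ of $X_j$ for all large $j$. For an $\epsilon$-cube $Q'$, estimate \eqref{eq:ball} and Fatou's lemma give
\[
\epsilon^d\,\Theta(u,Q')\le C\liminf_j s_j^d\,\#(X_j\cap Q').
\]
Summing over disjoint cubes, we see that $\K_\epsilon(u)$ is bounded. Hence $u$ has a singular set $S$.

Apply (F1), and choose disjoint bounded open sets $O_i$ with $K_i\subset O_i\subset\Omega$. For almost every $y\in A_i$, the plane $y+L_i^\perp$ meets $S$ in a finite set which includes a point of $K_i$, and it contains an essential $k$-cube lying in $O_i$. Consider $s$-cubes with sides parallel to a fixed frame adapted to $L_i$. Let $Y_{i,s}\subset L_i$ be the projection of the centres of those which are compactly contained in $O_i$ and have mean outside $U$. This set is $\sigma$-compact, and $(*)$ gives $\liminf_{s\to0}|Y_{i,s}|\ge|A_i|$.

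Some translate of the lattice $s\Z^d\subset L_i$ has at least $s^{-d}|Y_{i,s}|$ points in $Y_{i,s}$. Cubes centred above distinct lattice points are disjoint. Therefore $\liminf_s s^dZ_s(u)\ge\sum_i|A_i|$, and \eqref{eq:Z} follows as $\eta\to0$.

To see that the constant is optimal, take $\Omega=(-\frac12,\frac12)^n\subset\R^d\times\R^k$, $N=S^{k-1}$, $U=\R^k\setminus\{0\}$ and $u(y,z)=z/|z|$. Then $E_r(u)\subset\{|z|\le Cr\}$, so $u$ is admissible. Its singular set is $\Omega\cap\{z=0\}$, so $\Size(u)=1$. If $Q'=(y_0,z_0)+Q_0$ with $Q_0$ centred at the origin and $z_0\ne0$, then
\[
u_{Q'}\cdot z_0=\frac12\mean{Q_0}\Bigl(\frac{z+z_0}{|z+z_0|}-\frac{z-z_0}{|z-z_0|}\Bigr)\cdot z_0>0,
\]
since the integrand is nonnegative by convexity of the norm and is positive near $z=0$. So every cube with mean zero is centred on $\{z=0\}$. By Vaaler's theorem \cite{vaaler}, every central $d$-dimensional section of an $\epsilon$-cube has measure at least $\epsilon^d$. Hence $\epsilon^dZ_\epsilon(u)\le1$, and equality holds in \eqref{eq:Z}.
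\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bmo}{\rm (ii)}]
There is $\delta_1\in(0,\delta)$, depending only on $n$ and $\delta$, with the following property: if the mean oscillation of $u$ on $B_s(x)$ exceeds $\delta$ and $2s\le\epsilon\le4s$, then it exceeds $\delta_1$ on every $\epsilon$-cube in $\Omega$ centred at $x$. Let $Z'_\epsilon$ be the largest number of disjoint $\epsilon$-cubes in $\Omega$ with mean oscillation above $\delta_1$. Since $\dist(u_{Q'},N)$ is at most the mean oscillation on $Q'$, we have $Z_\epsilon(u)\le Z'_\epsilon$.

Take $\delta_0:=\delta_1/2$. If $Z'_\epsilon\ge\lfloor\epsilon^{-d}\rfloor$ for arbitrarily small $\epsilon$, then $[u]_k\ge\delta_1$, contrary to the assumption. So the families counted by $Z'_\epsilon$ are eventually allowed in the definition of $[u]_k$, and
\begin{equation}\label{eq:count}
\limsup_{\epsilon\to0}\epsilon^dZ'_\epsilon\le[u]_k/\delta_1.
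\end{equation}
Let $K\subset\Omega$ be compact and let $r$ be small. For each dyadic $\epsilon\le4r$ take a family realizing $Z'_\epsilon$. By maximality, the balls of radius $2\sqrt n\,\epsilon$ concentric with all these cubes cover $E_r(u)\cap K$. Hence
\[
\Cont(E_r(u)\cap K)\le C\sum_{\epsilon=2^{-i}\le4r}\epsilon^{d+1}Z'_\epsilon\le Cr.
\]
So $u$ is admissible, and the estimate follows from \eqref{eq:Z} and \eqref{eq:count}.
\end{proof}

\begin{remark}
Clearly $[u]_k=0$ for $u\in VMO$. Let $u\in W^{k/p,p}(\Omega;\R^m)$ with $p\ge k$, and let $e(Q')$ be the $p$-th power of its seminorm on $Q'$. For at most $\epsilon^{-d}$ disjoint $\epsilon$-cubes, the inequalities of H\"older and Poincar\'e give
\[
\epsilon^d\sum_{Q'}\mean{Q'}|u-u_{Q'}|\le C_p\Bigl(\sum_{Q'}e(Q')\Bigr)^{1/p}.
\]
The right side tends to zero, because the cubes have total measure at most $\epsilon^k$. Being a seminorm, $[\,\cdot\,]_k$ vanishes on sums of such functions, and the summands need not take values in $N$.
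\end{remark}

\subsection{A criterion of Federer type}

By a theorem of Federer, a set whose essential boundary has finite $\Haus{n-1}$-measure has finite perimeter. The following analogue shows in particular that a purely unrectifiable set of finite $\Haus{d}$-measure cannot carry topological singularities.

\begin{corollary}
Let $u$ be admissible and let $B\subset\Omega$ be a Borel set with $\Haus{d}(B)<\infty$. Suppose that almost every $k$-simplex in $\Omega$ that misses $B$ is trivial. Then $u$ has a singular set contained in $B$.
\end{corollary}

\begin{proof}
Covering $B\cap Q'$ by small balls and using \eqref{eq:ball}, we get $\epsilon^d\Theta(u,Q')\le C\Haus{d}(B\cap Q')$. Theorem~\ref{thm:main} gives a singular set $S$ with $\Haus{d}(S\cap O)\le C\Haus{d}(B\cap O)$ for all open $O\subset\Omega$. By outer regularity the same holds for all Borel sets $O$, and we take $O=\Omega\setminus B$.
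\end{proof}

\section{Appendix: proof of Lemma \ref{lem:examples}}

If $k=1$, the content $\Cont$ is comparable to Lebesgue measure. The sets $E_r(u)$ decrease as $r\to0$, and their intersection contains no Lebesgue point of $u$. This proves the first statement.

Let $u\in W^{s,p}(\Omega;N)$. For a ball $B\subset\Omega$ of radius $\rho$, set
\[
e(B):=\int_B|\nabla u|^p\quad(s=1),\qquad
e(B):=\int_B\int_B\frac{|u(x)-u(x')|^p}{|x-x'|^{n+sp}}\,dx\,dx'\quad(s<1).
\]
By Poincar\'e's inequality, the $p$-th power of the mean oscillation on $B$ is at most $C\rho^{sp-n}e(B)$, where $C$ now depends also on $s$ and $p$. Vitali's covering lemma gives disjoint balls $B_i\subset\Omega$ of radii $\rho_i\le r$, with $\rho_i^{n-sp}\le Ce(B_i)$, whose fivefold enlargements cover $E_r(u)$. If $sp\ge k-1$, it follows that
\[
\Cont(E_r(u))\le C\sum_i\rho_i^{n-k+1}\le Cr^{sp-k+1}\sum_ie(B_i).
\]
The last sum is at most the $p$-th power of the seminorm of $u$. This settles the case $sp>k-1$, uniformly on bounded families. If $sp=k-1$, then $\sum_i|B_i|\le Cr^{sp}\sum_ie(B_i)\to0$ as $r\to0$. Hence $\sum_ie(B_i)\to0$, by the absolute continuity of the integral. \hfill$\square$

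\end{document}
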